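\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
% ------------------------------------------------------------------------
\title[Face Vectors of Colored Complexes by Double Counting]{Convex Hull of Face Vectors of Colored Complexes by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

% ------------------------------------------------------------------------
\begin{abstract}
We give a short, self-contained proof of Goodarzi's theorem, conjectured by Kozlov, that
determines the convex hull of the face vectors of $r$-colorable complexes on $n$ vertices.
The proof applies one double counting argument twice, and needs neither shifting nor
symmetrization.
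\end{abstract}

\maketitle
% ------------------------------------------------------------------------

\section{Introduction}

For a simplicial complex $\Delta$, write $\Delta_k$ for the family of its faces with $k$
elements and put $f_k(\Delta)=|\Delta_k|$. We call $\Delta$ $r$-\emph{colorable} if its
vertices can be colored with $r$ colors so that no face repeats a color. Its \emph{face
vector} is then $f(\Delta)=(f_1(\Delta),\ldots,f_r(\Delta))$. Every vertex is a face, so
$f_1(\Delta)$ is the number $n$ of vertices.

The \emph{Tur\'{a}n graph} $T(n,r)$ is the complete $r$-partite graph on $n$ vertices whose
parts differ in size by at most one. Let $t_k$ be the number of its $k$-cliques. Its
\emph{clique vector} is $t=(t_1,\ldots,t_r)$, and the \emph{truncations} of $t$ are the
vectors $t^k=(t_1,\ldots,t_k,0,\ldots,0)$ for $1\leq k\leq r$. We assume throughout that
$r\leq n$. Nothing is lost, since colors beyond the $n$-th change neither the class of
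complexes nor the Tur\'{a}n graph.

The following statement was conjectured by Kozlov~\cite[Conjecture 6.2]{K} and proved by
Goodarzi~\cite[Theorem 1.1]{G}.

\begin{thm}\label{main}
The face vectors of the $r$-colorable complexes on $n$ vertices have the same convex hull
as the truncations $t^1,\ldots,t^r$ of the clique vector of $T(n,r)$.
\end{thm}

Goodarzi first strengthens Zykov's theorem on cliques by symmetrizing graphs. He then
reduces complexes to graphs by means of color shifting~\cite{FFK}, a second
symmetrization, and induction on $r$. The proof below replaces these steps by a count of
the ways to pass a vertex from one face to another. Earlier results are cited only for
credit and comparison; the proof depends on none of them.

Section~\ref{transfer} contains the count, which compares a colored complex with the
complete complex on the same color classes. In Section~\ref{turan} the same count shows
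that the color classes may be made as equal as possible. The theorem is deduced in
Section~\ref{proof}.

\section{Transfer Lemma}\label{transfer}

Partition a set of $n$ vertices into $r$ nonempty color classes. The sets that repeat no
color form a \emph{complete $r$-partite complex} $K$. The numbers $f_1(K),\ldots,f_r(K)$
are positive, so we may define
$$q_k(K)=\frac{f_k(K)}{f_{k-1}(K)}\qquad (2\leq k\leq r).$$
If the classes are singletons, then $K$ is a simplex, and counting inclusions between faces
gives $kf_k(\Delta)\leq (n-k+1)f_{k-1}(\Delta)$ for each subcomplex $\Delta$. To extend
this to classes of unequal sizes, we count with pairs of faces.

\begin{lem}\label{tr}
If $\Delta$ is a subcomplex of a complete $r$-partite complex $K$, then
$f_k(\Delta)\leq q_k(K)f_{k-1}(\Delta)$ for $2\leq k\leq r$.
\end{lem}

\begin{proof}
We must show that $|\Delta_k\times K_{k-1}|\leq|\Delta_{k-1}\times K_k|$. For
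$0\leq s\leq k-1$, let
$$X_s\subseteq\Delta_k\times K_{k-1}\qquad\text{and}\qquad
Y_s\subseteq\Delta_{k-1}\times K_k$$
consist of the pairs whose two faces have exactly $s$ colors in common. These sets
partition the two products, so it suffices to prove $|X_s|\leq|Y_s|$.

A \emph{transfer} takes a pair $(A,B)\in X_s$ and a vertex $v\in A$ whose color does not
occur in $B$, and produces the pair
$$(A\setminus\{v\},\ B\cup\{v\}).$$
This pair lies in $Y_s$: its first member is in $\Delta$, its second repeats no color, and
the common colors have not changed.

Exactly $k-s$ transfers start at each pair in $X_s$. A transfer ending at
$(A',B')\in Y_s$ is determined by $v$, which must be one of the $k-s$ vertices of $B'$
whose color does not occur in $A'$. So at most $k-s$ transfers end at each pair in $Y_s$.
Hence $(k-s)|X_s|\leq(k-s)|Y_s|$, and we may divide by $k-s>0$.
\end{proof}

For a simplex this is the local LYM inequality, on which Kozlov based a proof of the case
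$r=n$ of Theorem~\ref{main}; see~\cite[Section 5]{K} and the account in~\cite{S}. The
general inequality is also known. It is the normalized matching property of the face poset
of $K$, a case of the product theorem of Harper~\cite{H} and of Hsieh and
Kleitman~\cite{HK}. The transfer can be viewed as a counting form of the coupling of
conditioned Bernoulli vectors due to Broman, van de Brug, Kager and
Meester~\cite[Section 2]{BBKM}.

\section{Tur\'{a}n Complexes}\label{turan}

The cliques of $T(n,r)$ form a complete $r$-partite complex with face vector $t$, the
\emph{Tur\'{a}n complex}. We show that it maximizes every $q_k$. The point is that a
complete complex with unbalanced classes has the face vector of a subcomplex of a better
balanced one, so that Lemma~\ref{tr} applies again.

\begin{lem}\label{bal}
Every complete $r$-partite complex $K$ on $n$ vertices satisfies
$q_k(K)\leq t_k/t_{k-1}$ for $2\leq k\leq r$.
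\end{lem}

\begin{proof}
Suppose that two classes of $K$ have sizes $a$ and $b$ with $a\geq b+2$, and let $W$ be
their union. Move one vertex from the larger class to the smaller, and let $K'$ be the
resulting complete $r$-partite complex. Inside $W$, the complex $K$ has $ab$ edges, while
$K'$ has $(a-1)(b+1)>ab$. Keep any $ab$ of these edges of $K'$, and delete the others
together with all faces containing them. Call the remaining subcomplex $\Gamma$.

In each of $K$ and $\Gamma$, the faces are exactly the unions $E\cup F$, where $E$ is a
face of that complex inside $W$ and $F$ is a face of $K$ disjoint from $W$. In both cases
the choices for $E$ are the empty set, $a+b$ vertices and $ab$ edges. Thus
$f(\Gamma)=f(K)$, and Lemma~\ref{tr} for $\Gamma\subseteq K'$ gives
$$q_k(K)=\frac{f_k(\Gamma)}{f_{k-1}(\Gamma)}\leq q_k(K').$$
Repeat this step as long as two classes differ in size by at least two. Each step
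increases the number of edges, so the process stops, and it stops at the Tur\'{a}n complex.
\end{proof}

\begin{rem}
The idea of rearranging the edges between two classes without changing the face vector is
taken from the end of Goodarzi's proof of~\cite[Theorem 3.1]{G}, where it is followed by
symmetrization. Since $f_k(K)$ is the $k$-th elementary symmetric function $e_k$ of the
class sizes, Lemma~\ref{bal} is also an instance of the classical Schur concavity of
$e_k/e_{k-1}$; compare~\cite{ML}.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}
The faces of the Tur\'{a}n complex with at most $k$ elements form an $r$-colorable complex
on $n$ vertices with face vector $t^k$. This gives one inclusion between the convex hulls.

For the other, let $\Delta$ be an $r$-colorable complex on $n$ vertices. As $r\leq n$, we
can split color classes until all $r$ colors are used. Then $\Delta$ is a subcomplex of a
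complete $r$-partite complex $K$ on the same vertices, and Lemmas~\ref{tr} and~\ref{bal}
give
$$f_k(\Delta)\leq q_k(K)f_{k-1}(\Delta)\leq\frac{t_k}{t_{k-1}}\,f_{k-1}(\Delta)
\qquad(2\leq k\leq r).$$
Put $\mu_k=f_k(\Delta)/t_k$ for $1\leq k\leq r$, and $\mu_{r+1}=0$. Since
$f_1(\Delta)=t_1=n$, we have
\begin{equation}\label{chain}
1=\mu_1\geq\mu_2\geq\cdots\geq\mu_r\geq\mu_{r+1}=0.
\end{equation}
Finally,
$$f(\Delta)=\sum_{k=1}^r(\mu_k-\mu_{k+1})\,t^k,$$
because the $j$-th coordinate on the right telescopes to $\mu_jt_j=f_j(\Delta)$.
By~\eqref{chain} the coefficients are nonnegative and sum to $1$, so $f(\Delta)$ is a
convex combination of the truncations.
\end{proof}

\begin{rem}
The passage from~\eqref{chain} to a convex combination is the change of coordinates used
in~\cite[Section 5]{K} and~\cite[Lemma 2.1]{G}. Goodarzi also proves~\eqref{chain} for
the clique vector of any graph on $n$ vertices with no $(r+1)$-clique
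\cite[Theorem 3.1]{G}. Our proof bypasses that result. It can be recovered
from~\eqref{chain} by Frohmader's theorem~\cite{F} that such a clique vector is the face
vector of an $r$-colorable complex.
\end{rem}

\end{document}
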